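\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\CC}{\mathscr C}
\newcommand{\BB}{\mathscr B}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\Ent}{\operatorname{Ent}}

\title{\bf A Short Proof of Hypercontractivity for Functional
Stochastic Partial Differential Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bao, Wang and Yuan proved that dissipative functional SPDEs with
non-degenerate or degenerate Gaussian noise generate semigroups that are
hypercontractive, eventually compact, and exponentially ergodic in entropy,
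variance and total variation. We give a short, self-contained proof under
the same hypotheses. It rests on the pointwise bound
$|P_tf-\mu(f)|\le C\e^{-\la t}\|f\|_2\,G$ with a fixed function
$G\in L^4(\mu)$. One geometric series provides both the invariant measure
$\mu$ and its Gaussian moment. The argument also shows that $P_t$ is
eventually Hilbert--Schmidt and gives an explicit rate in variance.
\end{abstract}

\section{Introduction}

A Markov semigroup $P_t$ with invariant probability measure $\mu$ is called
hypercontractive if $\|P_t\|_{2\to4}=1$ for large $t$. Here $\|\cdot\|_p$ is
the norm of $L^p(\mu)$, $p<\infty$, and $\|\cdot\|_{p\to q}$ is the
corresponding operator norm. The notion goes back to Nelson \cite{N}, and
since the work of Gross \cite{G} it has usually been obtained from a
log-Sobolev inequality. That inequality fails for equations with memory
\cite{BWY0}. Bao, Wang and Yuan \cite{BWY} nevertheless proved
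hypercontractivity for two classes of functional stochastic partial
differential equations (FSPDEs), using the dimension-free Harnack inequality
of \cite{W97}. The purpose of this paper is to prove their theorems more
simply.

The proof in \cite{BWY}, the only one we know of, first develops a Fernique
type inequality in infinite dimensions. For each of the two classes it then
bounds exponential moments uniformly in time and constructs $\mu$ as a
Wasserstein limit. It concludes by a criterion of Wang
\cite[Theorem 2.1]{W17}. That criterion in turn needs a spectral gap theorem
for operators with $\|P\|_{2\to4}^4<2$, the existence of transition
densities, a compactness theorem of Wu \cite{Wu}, and Riesz--Thorin
interpolation. Total variation is treated separately, through the
log-Harnack inequality.

We use none of these steps. Our criterion is the following one, and its full
proof takes about a page. We write $\BB_b(E)$ for the bounded Borel
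functions on $E$, and $\Ent(f)=\mu(f\log f)$ for $f\ge0$ with $\mu(f)=1$.

\begin{thm}\label{T1}
Let $P_tf(\xi)=\int f\,\dd\mu_t^\xi$ be a Markov semigroup on a separable
Banach space $(E,\|\cdot\|)$ with the following two properties.
\begin{enumerate}
\item[{\rm(i)}] {\bf(Gaussian moment)} It has an invariant probability
measure $\mu$, and $\mu(\e^{\eps\|\cdot\|^2})<\infty$ for some $\eps>0$.
\item[{\rm(ii)}] {\bf(Difference inequality)} For some $t_0,c_0,\la>0$ and
all $t\ge t_0$, $\xi,\eta\in E$, $f\in\BB_b(E)$,
\[
|P_tf(\xi)-P_tf(\eta)|^2\le
\big(\exp[c_0\e^{-2\la t}\|\xi-\eta\|^2]-1\big)\,P_tf^2(\eta).
\]
\end{enumerate}
Then for all large $t$ we have $\|P_t\|_{2\to4}=1$, and $P_t$ is
Hilbert--Schmidt, hence compact, on $L^2(\mu)$. Moreover, there are
$c,\alpha>0$ such that
\begin{gather}
\Ent(P_tf)\le c\e^{-\alpha t}\Ent(f),\qquad
\|P_t-\mu\|_{2\to2}^2\le c\e^{-2\la t},\qquad t\ge0,\label{conv}\\
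\|\mu_t^\xi-\mu_t^\eta\|_{\rm var}\le c\e^{-\la t}\|\xi-\eta\|,
\qquad t\ge t_0,\ \xi,\eta\in E.\label{tv}
\end{gather}
\end{thm}

At a fixed time, inequality (ii) already appears for finite-dimensional
equations in \cite[proof of Theorem 1.1]{BWY0}. There it is integrated in
both variables, after hyperboundedness has been proved separately, to
estimate the variance. It is also used there for total variation. We
integrate it in one variable only, as is customary for the Harnack
inequality \cite{W97,W17}. The resulting pointwise bound gives the spectral
gap, hypercontractivity and compactness together.

Two further observations shorten the application to FSPDEs. First, the
solution map over a long time interval is a random contraction, so (i)
requires control of the noise on one bounded interval only. Second, in a
suitable norm the degenerate equation satisfies the same estimates as the
non-degenerate one, so this work is done once. We keep the Gronwall estimate
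and the couplings of \cite{BWY,W17}, and prove them below. Other borrowed
arguments are credited where they occur. Beyond elementary tools, we quote
only Kolmogorov's continuity criterion and Girsanov's theorem.

\subsection{Non-Degenerate FSPDEs}

Fix $r_0>0$ and a separable Hilbert space $\HH$. Give
$\CC=C([-r_0,0];\HH)$ the supremum norm $\|\cdot\|_\infty$. The segments
$h_t\in\CC$ of a path $h$ are defined by $h_t(\theta)=h(t+\theta)$. With $W$
a cylindrical Wiener process on $\HH$, we study mild solutions of
\begin{equation}\label{E1}
\dd X(t)=\{AX(t)+b(X_t)\}\dd t+\sigma\,\dd W(t),\qquad X_0=\xi\in\CC,
\end{equation}
where $b:\CC\to\HH$, and $A,\sigma$ are densely defined linear operators.
The hypotheses are those of \cite{BWY}.
\begin{enumerate}
\item[{\bf(A1)}] $-A$ is self-adjoint with discrete spectrum
$0<\la_1\le\la_2\le\cdots\uparrow\infty$. For some $\delta\in(0,1)$, the
operators $\e^{-t(-A)^{1-\delta}}\sigma$, $t>0$, have Hilbert--Schmidt
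extensions, and
$\int_0^1\|\e^{-t(-A)^{1-\delta}}\sigma\|_{HS}^2\,\dd t<\infty$.
\item[{\bf(A2)}] $|b(\xi)-b(\eta)|\le L\|\xi-\eta\|_\infty$ on $\CC$ for
some $L>0$.
\item[{\bf(A3)}] There is a bounded operator $\sigma^{-1}$ on $\HH$, with
range in the domain of $\sigma$, such that $\sigma\sigma^{-1}=I$.
\end{enumerate}
Let $X^\xi$ be the solution, $\mu_t^\xi$ the law of $X_t^\xi$, and
$P_tf(\xi)=\E f(X_t^\xi)$.

\begin{thm}[{\cite[Theorem 1.2]{BWY}}]\label{T2}
Assume {\bf(A1)}--{\bf(A3)} and
$\la:=\sup_{s\in(0,\la_1]}(s-L\e^{sr_0})>0$.
\begin{enumerate}
\item[$(1)$] There is exactly one $P_t$-invariant probability measure $\mu$,
and $\mu(\e^{\eps\|\cdot\|_\infty^2})<\infty$ for some $\eps>0$.
\item[$(2)$] For all large $t$, $\|P_t\|_{2\to4}=1$ and $P_t$ is
Hilbert--Schmidt on $L^2(\mu)$. The estimates \eqref{conv} hold for some
$c,\alpha>0$.
\item[$(3)$] For each $t_0>r_0$, estimate \eqref{tv} holds on
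$(\CC,\|\cdot\|_\infty)$ for some $c>0$.
\end{enumerate}
\end{thm}

Assertion (2) is slightly stronger than the original, which states
compactness and leaves the rate in variance unspecified.

\subsection{Degenerate FSPDEs}

Now let $\HH=\HH_1\times\HH_2$ be a product of separable Hilbert spaces, and
write $\xi=(\xi^1,\xi^2)$ for elements of $\CC$. The noise $W$ is
cylindrical on $\HH_2$ and enters the second equation only:
\begin{equation}\label{E2}
\begin{cases}
\dd X(t)=\{A_1X(t)+BY(t)\}\dd t,\\
\dd Y(t)=\{A_2Y(t)+b(X_t,Y_t)\}\dd t+\sigma\,\dd W(t).
\end{cases}
\end{equation}
Here $A_i$ generates a $C_0$-semigroup on $\HH_i$, the operator
$B:\HH_2\to\HH_1$ is bounded, and $b:\CC\to\HH_2$.
\begin{enumerate}
\item[{\bf(B1)}] $A_2$ and $\sigma$ satisfy {\bf(A1)} and {\bf(A3)} on
$\HH_2$, with some $\delta_0\in(0,1)$ in place of $\delta$. The least
eigenvalue of $-A_2$ is denoted by $\la_1$.
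\item[{\bf(B2)}] $|b(\xi)-b(\eta)|\le
K_1\|\xi^1-\eta^1\|_\infty+K_2\|\xi^2-\eta^2\|_\infty$ on $\CC$ for some
$K_1,K_2>0$.
\item[{\bf(B3)}] For some $\delta\ge0$,
$\langle A_1x,x\rangle\le(\delta-\la_1)|x|^2$ on the domain of $A_1$.
\item[{\bf(B4)}] For some bounded operator $A_0$ on $\HH_1$ and all $t>0$,
$B\e^{tA_2}=\e^{tA_1}\e^{tA_0}B$ and
$Q_t:=\int_0^t\e^{sA_0}BB^*\e^{sA_0^*}\dd s$ is invertible on $\HH_1$.
\end{enumerate}

\begin{thm}[{\cite[Theorem 1.3]{BWY}}]\label{T3}
Assume {\bf(B1)}--{\bf(B4)} and
\begin{equation}\label{small}
\la':=\tfrac12\Big(\delta+K_2+\sqrt{(K_2-\delta)^2+4K_1\|B\|}\Big)
<\sup_{s\in(0,\la_1]}s\e^{-sr_0}.
\end{equation}
Then the segment semigroup of \eqref{E2} satisfies assertions $(1)$--$(3)$
of Theorem \ref{T2} with $\la:=\sup_{s\in(0,\la_1]}(s-\la'\e^{sr_0})$.
\end{thm}

Section 2 derives the pointwise bound and proves Theorem \ref{T1}. Sections
3 and 4 check its hypotheses for \eqref{E1} and \eqref{E2}. The letter $C$
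denotes constants that may change from line to line and do not depend on
$\xi,\eta$ or $f$.

\section{A pointwise bound for $P_t-\mu$}

\begin{lem}\label{Lpt}
Assume {\rm(i)} and {\rm(ii)}, and put
$G=\e^{\eps\|\cdot\|^2/4}\in L^4(\mu)$. There are $C,t_1>0$ such that
\begin{equation}\label{pt}
|P_tf(\xi)-\mu(f)|\le C\e^{-\la t}\|f\|_2\,G(\xi),
\qquad t\ge t_1,\ \xi\in E,\ f\in\BB_b(E).
\end{equation}
\end{lem}

\begin{proof}
Take $t\ge t_0$ so large that $\theta:=4c_0\eps^{-1}\e^{-2\la t}\le1$. For
$x=\eps\|\xi-\eta\|^2/4$, convexity gives
$\e^{\theta x}-1\le\theta\e^x\le\theta G(\xi)^2G(\eta)^2$. So (ii) implies
\[
|P_tf(\xi)-P_tf(\eta)|\le\sqrt\theta\,G(\xi)G(\eta)\sqrt{P_tf^2(\eta)}.
\]
Integrate against $\mu(\dd\eta)$. By invariance and the Cauchy--Schwarz
inequality, we get
$|P_tf(\xi)-\mu(f)|\le\sqrt\theta\,G(\xi)\|G\|_2\|f\|_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
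(a) \emph{Variance.} Bounded functions are dense in $L^2(\mu)$, so
\eqref{pt} gives
\begin{equation}\label{24}
\|P_t-\mu\|_{2\to2}\le\|P_t-\mu\|_{2\to4}\le C\e^{-\la t},\qquad t\ge t_1.
\end{equation}
For $t<t_1$ use $\|P_t-\mu\|_{2\to2}\le1$.

(b) \emph{Compactness.} Let $t\ge t_1$, and let $(f_i)$ be an orthonormal
basis of $L^2(\mu)$ consisting of bounded functions. Fix $\xi$ and put
$a_i=P_tf_i(\xi)-\mu(f_i)$. Applied to $f=\sum_{i\le n}a_if_i$, inequality
\eqref{pt} gives $\sum_{i\le n}a_i^2\le CG(\xi)^2$. Integrating in $\xi$, we
obtain $\sum_i\|(P_t-\mu)f_i\|_2^2\le C\mu(G^2)$. Thus $P_t-\mu$ is
Hilbert--Schmidt, and so is $P_t$.

(c) \emph{Hypercontractivity.} By \eqref{24}, there is $T>0$ with
$\|P_t-\mu\|_{2\to4}\le\frac12$ for $t\ge T$. For such $t$ and
$f\in L^2(\mu)$, put $m=\mu(f)$ and $h=P_tf-m$. Then $\mu(h)=0$ and
$2\|h\|_4\le\|f-m\|_2$. Expanding the fourth power, as in \cite{BWY0,W17},
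and using $4mh^3\le2m^2h^2+2h^4$, we find
\[
\mu\big((m+h)^4\big)\le m^4+8m^2\mu(h^2)+3\mu(h^4)
\le\big(m^2+4\|h\|_4^2\big)^2\le\|f\|_2^4.
\]
Since $P_t1=1$, it follows that $\|P_t\|_{2\to4}=1$.

(d) \emph{Entropy.} We use a variant of the duality argument of Salez
\cite{S}. Let $\Ent(f)<\infty$ and $g=P_Tf$. By Jensen's inequality no $P_s$
increases the entropy, so $\Ent(g)<\infty$. The probability measure
$\nu(\dd\xi,\dd\eta)=f(\eta)\mu_T^\xi(\dd\eta)\mu(\dd\xi)$ has marginals
$g\mu$ and $f\mu$. The inequalities of Jensen and H\"older, together with
(c), give
\[
\tfrac34\Ent(g)-\tfrac12\Ent(f)
=\int\log\frac{g(\xi)^{3/4}}{f(\eta)^{1/2}}\,\dd\nu
\le\log\mu\big(g^{3/4}P_T\sqrt f\big)
\le\log\|P_T\sqrt f\|_4\le0.
\]
By iteration, $\Ent(P_tf)\le(2/3)^{\lfloor t/T\rfloor}\Ent(f)$ for all
$t\ge0$.

(e) \emph{Total variation.} Let $|f|\le1$, $t\ge t_0$ and
$x=c_0\e^{-2\la t}\|\xi-\eta\|^2$. By (ii),
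$|P_tf(\xi)-P_tf(\eta)|^2\le\min\{4,\e^x-1\}\le4x$. This is \eqref{tv}.
\end{proof}

\section{Proof of Theorem \ref{T2}}

We solve \eqref{E1} path by path, starting from the stochastic convolution
$Z(t)=\int_0^t\e^{(t-s)A}\sigma\,\dd W(s)$. For a path $z$, write
$N_t(z)=\sup_{0\le s\le t}|z(s)|$. The first lemma is classical, and we
include its proof for completeness.

\begin{lem}\label{LZ}
Under {\bf(A1)}, $Z$ has a continuous version, and for each $T>0$ there is
$\eps>0$ with $\E\e^{\eps N_T(Z)^2}<\infty$.
\end{lem}

\begin{proof}
Let $(e_j)$ be the eigenbasis of $A$ and $q_j=|\sigma^*e_j|^2$. The
integrand in {\bf(A1)} equals $\sum_jq_j\exp(-2t\la_j^{1-\delta})$, so
$\sum_jq_j\la_j^{\delta-1}<\infty$. By It\^o's isometry,
\[
\E|Z(t+s)-Z(t)|^2
\le\sum_jq_j\frac{(1-\e^{-\la_js})^2+1-\e^{-2\la_js}}{2\la_j}
=\sum_jq_j\frac{1-\e^{-\la_js}}{\la_j}\le Cs^\delta.
\]
The increments are Gaussian, so their moments of order $2m$ are
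$O(s^{m\delta})$. Kolmogorov's criterion, with $m\delta>1$, gives a
continuous version.

The moment bound follows from Fernique's rotation argument \cite{F}. Put
$p(r)=\PP(N_T(Z)>r)$ and choose $s_0>0$ with $p(s_0)\le\frac14$. If $Z'$ is
an independent copy of $Z$, then $(Z\pm Z')/\sqrt2$ are again two
independent copies. If $N_T(Z-Z')\le\sqrt2s_0$ and
$N_T(Z+Z')>\sqrt2s_0+2r$, then both $N_T(Z)$ and $N_T(Z')$ exceed $r$. Hence
$\frac12p(s_0+\sqrt2r)\le p(r)^2$. For $s_{n+1}=s_0+\sqrt2s_n$, induction
gives $2p(s_n)\le2^{-2^n}$. Since $s_n^2\le16s_0^2\,2^n$, the claim follows.
\end{proof}

Let $\xi\in\CC$, and let $z:[0,\infty)\to\HH$ be continuous with $z(0)=0$.
By {\bf(A2)} and Picard iteration, the equation
\begin{equation}\label{det}
x(t)=\e^{tA}\xi(0)+\int_0^t\e^{(t-s)A}b(x_s)\,\dd s+z(t),\qquad x_0=\xi,
\end{equation}
has a unique continuous solution. Put $\Phi_t(\xi,z)=x_t$, so that
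$X_t^\xi=\Phi_t(\xi,Z)$. The Markov property follows from uniqueness,
because $s\mapsto Z(t+s)-\e^{sA}Z(t)$ is a copy of $Z$ independent of the
past at time $t$.

In the next two lemmas the norm of $\HH$ may be replaced by any equivalent
norm. Besides the conclusion of Lemma \ref{LZ}, they use only
\begin{equation}\label{struct}
\|\e^{tA}\|\le\e^{-\la_1t},\qquad b\text{ is $L$-Lipschitz},\qquad
\la=\sup_{s\in(0,\la_1]}(s-L\e^{sr_0})>0.
\end{equation}

\begin{lem}\label{Lc}
Under \eqref{struct}, for all $t\ge0$,
\[
\|\Phi_t(\xi,z)-\Phi_t(\eta,w)\|_\infty\le
\e^{\la_1r_0-\la t}\big(\|\xi-\eta\|_\infty+\e^{\la_1t}N_t(z-w)\big).
\]
\end{lem}

\begin{proof}
The supremum defining $\la$ is positive, so it is attained at some
$a\in(0,\la_1]$. Put $D(s)=\|\Phi_s(\xi,z)-\Phi_s(\eta,w)\|_\infty$ and
$M=\|\xi-\eta\|_\infty+\e^{at}N_t(z-w)$. Subtract the two equations
\eqref{det}, use $\|\e^{sA}\|\le\e^{-as}$, and take the supremum over a
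segment. This gives
\[
\e^{as}D(s)\le\e^{ar_0}\Big(M+L\int_0^s\e^{ar}D(r)\,\dd r\Big),
\qquad 0\le s\le t.
\]
By Gronwall's inequality, $D(t)\le\e^{ar_0-\la t}M$.
\end{proof}

We construct $\mu$ by backward iteration, a method due to Letac \cite{L};
see also \cite{DF}. The series that proves convergence also gives the
Gaussian moment.

\begin{lem}\label{Li}
Under \eqref{struct}, assertion $(1)$ of Theorem \ref{T2} holds.
\end{lem}

\begin{proof}
Fix $T$ with $\e^{\la_1r_0-\la T}\le\frac12$. Let $Z^1,Z^2,\dots$ be
independent copies of $Z$, and put $\Psi_n=\Phi_T(\cdot,Z^n)$. By Lemma
\ref{Lc}, each $\Psi_n$ is $\frac12$-Lipschitz, and
$V_n:=2\|\Psi_n(0)\|_\infty\le C(1+N_T(Z^n))$. So
$\E\e^{\eps V_1^2}<\infty$ for some $\eps>0$, by Lemma \ref{LZ}. Put
$\zeta_0=0$ and $\zeta_n=\Psi_1\circ\cdots\circ\Psi_n(0)$. Then
$\|\zeta_n-\zeta_{n-1}\|_\infty\le2^{-n}V_n$, and by convexity
\[
\E\exp\Big[\eps\Big(\sum_{n\ge1}2^{-n}V_n\Big)^2\Big]
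\le\sum_{n\ge1}2^{-n}\E\e^{\eps V_n^2}=\E\e^{\eps V_1^2}<\infty.
\]
Hence $\zeta_n$ converges almost surely, and the law $\mu$ of its limit
satisfies $\mu(\e^{\eps\|\cdot\|_\infty^2})<\infty$.

The random segment $\Psi_1\circ\cdots\circ\Psi_n(\xi)$ has law
$\mu_{nT}^\xi$ and lies within $2^{-n}\|\xi\|_\infty$ of $\zeta_n$.
Therefore $P_{nT}f\to\mu(f)$ pointwise and boundedly for $f\in C_b(\CC)$. In
particular, no probability measure other than $\mu$ can be invariant.
Finally, $P_tf\in C_b(\CC)$ by Lemma \ref{Lc}, so
$\mu(P_tf)=\lim_nP_{nT}P_tf(0)=\lim_nP_tP_{nT}f(0)=\mu(f)$.
\end{proof}

For (ii) we use coupling by change of measure \cite{ATW,ES}. We need
Girsanov's theorem \cite[Theorem 10.14]{DZ} in the following form. If $\phi$
is bounded and progressively measurable, then
\[
R_\phi=\exp\Big[-\int_0^{t_0}\langle\phi(s),\dd W(s)\rangle
-\frac12\int_0^{t_0}|\phi(s)|^2\dd s\Big]
\]
has mean one, and $\widetilde W(t)=W(t)+\int_0^t\phi(s)\dd s$ is a
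cylindrical Wiener process on $[0,t_0]$ under $R_\phi\,\dd\PP$.

\begin{lem}\label{Ld}
Under the hypotheses of Theorem \ref{T2}, condition {\rm(ii)} holds for
every $t_0>r_0$.
\end{lem}

\begin{proof}
(a) Fix $\xi,\eta\in\CC$ and let $\tau=t_0-r_0$. Define a deterministic path
$\gamma$ and a control $u$ by $\gamma_0=\xi-\eta$ and
\[
\gamma(t)=(1-t/\tau)^+\e^{tA}\gamma(0),\qquad
u(t)=-\tau^{-1}1_{[0,\tau]}(t)\,\e^{tA}\gamma(0),\qquad t\ge0.
\]
Then $\gamma'=A\gamma+u$ in the mild sense, and
\begin{equation}\label{steer}
\gamma_0=\xi-\eta,\qquad\gamma_{t_0}=0,\qquad
\|\gamma_t\|_\infty+|u(t)|\le C\|\xi-\eta\|_\infty\quad(0\le t\le t_0).
\end{equation}
Adding the equations for $X^\eta$ and $\gamma$, we see that $X^\eta+\gamma$
solves \eqref{E1} with initial segment $\xi$ and noise $\widetilde W$, where
\begin{equation}\label{phi}
\phi(t)=\sigma^{-1}\big\{b(X_t^\eta)-b(X_t^\eta+\gamma_t)+u(t)\big\},
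\qquad|\phi(t)|\le C\|\xi-\eta\|_\infty.
\end{equation}

(b) Since $\gamma_{t_0}=0$, the segment $X_{t_0}^\eta$ has law
$\mu_{t_0}^\xi$ under $R_\phi\,\dd\PP$. Since
$R_\phi^2=R_{2\phi}\exp\int_0^{t_0}|\phi|^2\dd s$, we have
$\E(R_\phi-1)^2=\E R_\phi^2-1\le\e^{C\|\xi-\eta\|_\infty^2}-1$. Thus
\[
|P_{t_0}f(\xi)-P_{t_0}f(\eta)|^2
=\big|\E[(R_\phi-1)f(X_{t_0}^\eta)]\big|^2
\le\big(\e^{C\|\xi-\eta\|_\infty^2}-1\big)P_{t_0}f^2(\eta).
\]
For $t=t_0+s$, apply this at the pair $(X_s^\xi,X_s^\eta)$. The Markov
property and Lemma \ref{Lc}, with $z=w=Z$, give
\begin{align*}
|P_tf(\xi)-P_tf(\eta)|^2
&\le\E|P_{t_0}f(X_s^\xi)-P_{t_0}f(X_s^\eta)|^2\\
&\le\big(\exp[C\e^{-2\la s}\|\xi-\eta\|_\infty^2]-1\big)P_tf^2(\eta),
\end{align*}
with $C$ independent of $s$. This is (ii) with $c_0=C\e^{2\la t_0}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Lemma \ref{Li} gives assertion (1), and with it condition (i). Lemma
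\ref{Ld} gives (ii) for every $t_0>r_0$. Assertions (2) and (3) now follow
from Theorem \ref{T1}.
\end{proof}

\section{Proof of Theorem \ref{T3}}

If $\HH_1=\{0\}$, the result is Theorem \ref{T2} with $L=\la'\ge K_2$. So we
assume $\HH_1\ne\{0\}$, and then $B\ne0$ by {\bf(B4)}. To reuse Section 3 we
need a norm for which \eqref{struct} holds, and a path satisfying
\eqref{steer}. The hypotheses of Theorem \ref{T3} are in force throughout.

Move the bounded term $\delta X$ from the generator into the drift. The mild
form of \eqref{E2} then becomes \eqref{det}, with generator, drift and
forcing given by
\[
A=(A_1-\delta)\oplus A_2,\qquad
F(\xi)=\big(\delta\xi^1(0)+B\xi^2(0),\,b(\xi)\big),\qquad z=(0,Z).
\]
Here $Z$ is the stochastic convolution for $(A_2,\sigma)$, to which Lemma
\ref{LZ} applies.

\begin{lem}\label{Ln}
For a suitable equivalent norm on $\HH$, conditions \eqref{struct} hold with
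$(F,\la')$ in place of $(b,L)$.
\end{lem}

\begin{proof}
The number $\la'$ is the larger root of $(s-\delta)(s-K_2)=K_1\|B\|$. Hence
$\beta:=(\la'-K_2)/K_1$ is positive, and
$\delta+\|B\|/\beta=K_1\beta+K_2=\la'$. Use the norm
$\max\{|x|/\beta,|y|\}$ on $\HH$, and the associated supremum norm on $\CC$.
By {\bf(B2)}, the Lipschitz constant of $F$ is at most
$\max\{\delta+\|B\|/\beta,\,K_1\beta+K_2\}=\la'$. By {\bf(B1)} and
{\bf(B3)}, both diagonal blocks of $\e^{tA}$ have norm at most
$\e^{-\la_1t}$, and so does $\e^{tA}$. Finally, \eqref{small} says that
$\la>0$.
\end{proof}

The next construction is the one used in \cite[Lemma 4.1]{BWY}, following
\cite{W17}.

\begin{lem}\label{Ls}
Let $t_0>r_0$. For all $\xi,\eta\in\CC$ there are a deterministic path
$\gamma=(\gamma^1,\gamma^2)$ and an $\HH_2$-valued control $u$ that satisfy
\eqref{steer} and, in the mild sense,
\begin{equation}\label{lin}
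(\gamma^1)'=A_1\gamma^1+B\gamma^2,\qquad(\gamma^2)'=A_2\gamma^2+u.
\end{equation}
\end{lem}

\begin{proof}
Let $\tau=t_0-r_0$, $\gamma_0=\xi-\eta$ and $(x,y)=\gamma(0)$. The operator
\[
Q:=\int_0^\tau s(\tau-s)\e^{sA_0}BB^*\e^{sA_0^*}\dd s
\ \ge\ \tfrac29\tau^2\,\e^{\tau A_0/3}Q_{\tau/3}\,\e^{\tau A_0^*/3}
\]
has a bounded inverse by {\bf(B4)}; the lower bound comes from the interval
$[\tau/3,2\tau/3]$. Put
\begin{align*}
k&=Q^{-1}\Big(x+\int_0^\tau(1-s/\tau)\e^{sA_0}By\,\dd s\Big),\\
v(t)&=(1-t/\tau)^+y-t(\tau-t)^+B^*\e^{tA_0^*}k,\qquad u(t)=\e^{tA_2}v'(t).
\end{align*}
By {\bf(B4)}, the solution of \eqref{lin} is
\[
\gamma^2(t)=\e^{tA_2}v(t),\qquad
\gamma^1(t)=\e^{tA_1}\Big(x+\int_0^t\e^{sA_0}Bv(s)\,\dd s\Big).
\]
Both components vanish for $t\ge\tau$, because $v$ does and by the choice of
$k$. Since $|v|+|v'|\le C(|x|+|y|)$, we obtain \eqref{steer}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
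By Lemma \ref{Ln}, Lemmas \ref{Lc} and \ref{Li} apply to \eqref{E2}.
Returning to the original norm changes only $\eps$ and multiplicative
constants. This proves assertion (1) and condition (i).

Fix $t_0>r_0$. Let $U^\eta=(X,Y)$ solve \eqref{E2} from $\eta$, and take
$\gamma,u$ from Lemma \ref{Ls}. Define $\phi$ by \eqref{phi} with $U^\eta$
in place of $X^\eta$; the bound there follows from {\bf(B2)} and
\eqref{steer}. Adding \eqref{lin} to \eqref{E2} shows that $U^\eta+\gamma$
solves \eqref{E2} with initial segment $\xi$ and noise $\widetilde W$. Part
(b) of the proof of Lemma \ref{Ld} therefore applies unchanged and gives
(ii). Theorem \ref{T1} now yields assertions (2) and (3).
\end{proof}

\end{document}
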